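\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[The Melvin--Morton--Rozansky expansion]
{The Melvin--Morton--Rozansky expansion at real $q$ for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any simple Lie algebra we obtain complete asymptotic expansions of
Reshetikhin--Turaev invariants at large highest weights and real $q$ near $1$.
The leading term is a product of inverse Alexander polynomials over the positive
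roots. The expansion holds on the whole open Weyl chamber for non-split positive
links, and near the vertex of the chamber for every knot.
\end{abstract}

\maketitle

\section{Introduction}

A quantum invariant of a link is obtained by colouring its components with
modules over a quantum group and composing $R$-matrices on their tensor
products \cite{RT90}. When the highest weights grow and $q$ tends to $1$, the
invariant is expected to be governed by flat connections on the link complement.
The abelian connections should contribute inverse Alexander polynomials. For a
knot $L$ coloured by $\lambda$, with $q=e^h$ and $h\lambda\to\xi$, this
prediction reads
\begin{equation}\label{eqn:mmr}
  J_L(\lambda;q)\ \longrightarrow\ \prod_{\alpha>0}
  \frac{1}{\Delta_L\big(e^{-2(\alpha,\xi)}\big)} .
\end{equation}

As an identity of formal power series, \eqref{eqn:mmr} is the
Melvin--Morton--Rozansky conjecture, proved for every simple Lie algebra in
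\cite{BG96}. As an actual limit it has been established, to our knowledge, only
for $sl_2$ and small $\xi$ \cite{GL11}, apart from examples with explicit
formulas.

We prove \eqref{eqn:mmr} at real $q$ for every simple Lie algebra, together with
an expansion to all orders in $h$ (Theorem \ref{thm:main}). For an arbitrary
knot, $\xi$ is any sufficiently small point of the open dominant chamber. For a
positive knot there is no restriction on the size of $\xi$, and the same holds
for non-split positive links with independent colours on their components.

Our tools are the two structures on tensor products that Zheng realized
geometrically for $sl_2$ in \cite{Zh07}, the inner product and the $R$-matrix.
For real $q>1$ the first is positive definite and the second, once normalized,
is a contraction. Section \ref{sec:norm} turns this into exponential estimates,
and Section \ref{sec:link} applies them to link diagrams. Earlier work is
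discussed at the start of each. The method needs $q$ to be real, so it falls
short of the case $|q|=1$ that occurs in the volume conjecture.

\tableofcontents

\section{Preliminaries}

Section \ref{sec:pre:u} follows \cite{Ja96}, \cite{Lu93}, \cite{NT13}, with the
conventions of \cite{Zh07}. For Section \ref{sec:pre:sum} see \cite{RT90},
\cite{Oh02}.

\subsection{The modules $V_\lambda$}\label{sec:pre:u}

Let $\g$ be a complex simple Lie algebra of rank $r$, with simple roots
$\alpha_i$, fundamental weights $\omega_i$ and Weyl vector $\rho$. Short roots
have $(\alpha,\alpha)=2$, and $q_\alpha=q^{(\alpha,\alpha)/2}$. We write dominant
weights as $\lambda=\sum\lambda_i\omega_i$. We write elements of
$Q_+=\sum\Z_{\ge0}\alpha_i$ as $\nu=\sum\nu_i\alpha_i$, and call
$|\nu|=\sum\nu_i$ the height.

The comultiplication of $U_q(\g)$ is given by
\[
  \Delta K_i=K_i\otimes K_i,\quad
  \Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
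  \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Let $V_\lambda$ be the simple module with highest weight vector $v_\lambda$.
A vector of weight $\lambda-\nu$ is said to have \emph{depth} $\nu$, and depths
are added in tensor products. The subspace of depth $\nu$ has dimension bounded
by a polynomial in $|\nu|$, independently of $\lambda$. It agrees with the
corresponding subspace of the Verma module if all $\lambda_i\ge|\nu|$.

The braiding $R_{\lambda,\mu}:V_\lambda\otimes V_\mu\to V_\mu\otimes V_\lambda$
is $\tau\circ q^{(\mathrm{wt},\mathrm{wt})}\circ\Theta$, where $\tau$ is the flip
and
\begin{equation}\label{eqn:theta}
  \Theta=\prod_{\alpha>0}\ \sum_{k\ge0}q_\alpha^{k(k-1)/2}\,
  \frac{(q_\alpha-q_\alpha^{-1})^k}{[k]_{q_\alpha}!}\,F_\alpha^k\otimes E_\alpha^k .
\end{equation}
The product is suitably ordered, and $E_\alpha,F_\alpha$ are Lusztig's root
vectors, with
$[E_\alpha,F_\alpha]=(K_\alpha-K_\alpha^{-1})/(q_\alpha-q_\alpha^{-1})$.
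We use the following standard facts.

\begin{enumerate}
\item
For real $q>0$, $q\ne1$, the module $V_\lambda$ has a positive definite inner
product with $\|v_\lambda\|=1$, $K_i^*=K_i$ and $E_i^*=q_{\alpha_i}K_iF_i$. The
same formulas hold on tensor products, and $R_{\lambda,\mu}^*=R_{\mu,\lambda}$.

\item
On the isotypic component of highest weight $\kappa$, the operator
$R_{\mu,\lambda}R_{\lambda,\mu}$ is the scalar
$q^{(\kappa,\kappa+2\rho)-(\lambda,\lambda+2\rho)-(\mu,\mu+2\rho)}$.

\item
The operators $\Theta^{\pm1}$ preserve the tensor product of Lusztig's
$\Z[q^{\pm1}]$-forms of $V_\lambda$ and $V_\mu$.

\item
(\cite[\S12]{DP93}) Put $e_\alpha=(q_\alpha-q_\alpha^{-1})E_\alpha$ and
$f_\alpha=(q_\alpha-q_\alpha^{-1})F_\alpha$. Over the local ring of $\C[q]$ at
$q=1$, the ordered monomials in the $f_\alpha,K_i^{\pm1},e_\alpha$ form a basis
of a subalgebra, which is commutative modulo $q-1$.
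\end{enumerate}

\subsection{State sums}\label{sec:pre:sum}

Let $L$ be an oriented link with components $L_1,\dots,L_l$, coloured by
$\lambda=(\lambda^1,\dots,\lambda^l)$. Take a connected diagram with $N\ge1$
crossings and cut $L_1$ open. The resulting tangle acts on $V_{\lambda^1}$ by a
scalar. Its value for the zero framing is the invariant $J_L(\lambda;q)$, which
is $1$ for the unknot.

Arrange the diagram so that the two ends, and both strands at each crossing,
point upwards. The crossings divide it into \emph{edges}. Each edge $e$ has an
integer counterclockwise rotation number $\rot(e)$. Place $R$ at positive
crossings, $R^{-1}$ at negative ones and $q^{\rot(e)(2\rho,\mathrm{wt})}$ on each
edge $e$. Put $v_{\lambda^1}$ on the two end edges and contract along the other,
\emph{internal}, edges. The result is
\[
  J_L(\lambda;q)\cdot\prod_j q^{w_j(\lambda^j,\lambda^j+2\rho)},
\]
where $w_j$ is the writhe of $L_j$. We write $\rot_j$ for the sum of $\rot(e)$
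over the edges of $L_j$.

\subsection{Two classical results}

The first is MacMahon's master theorem.

\begin{lem}\label{lem:mac}
Let $B$ be a square matrix, and let $b_k$ be the coefficient of
$\prod_e t_e^{k_e}$ in $\prod_e(\sum_{e'}B_{ee'}t_{e'})^{k_e}$. Then
$\sum_k b_kT^{\sum k_e}=\det(1-TB)^{-1}$ as formal power series.
\end{lem}

The second is the Bernstein--Walsh inequality \cite{Ra95}, applied with the
Green functions of the complement of an interval with poles at $0$ and $\infty$.
The degree of a Laurent polynomial means the largest absolute value of an
exponent.

\begin{lem}\label{lem:bw}
Let $I$ be an interval of length $\ell$ in a fixed compact subset of
$[1,\infty)$. A Laurent polynomial of degree at most $D$ that is bounded by $1$
on $I$ is bounded by $\exp(CD\sqrt{\delta/\ell})$ at complex points within
distance $\delta\le1/2$ of $I$.
\end{lem}

For a fixed $I$, Cauchy's estimate then bounds the derivative on $I$ by $CD^2$.

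\section{Norms of $R$-matrices}\label{sec:norm}

For $sl_2$ the entries of the $R$-matrix are explicit products of $q$-binomial
coefficients and $q$-factorials, and the estimates of Garoufalidis and L\^e
\cite{GL11} start from them. In higher rank the weight spaces have growing
multiplicities, and no comparably simple formula is available. We therefore
estimate operator norms between weight spaces.

The main estimate, in Section \ref{sec:norm:block}, says that such a norm is
exponentially small when one of the four depths at a crossing is much smaller
than the total. To prove it we embed one colour in a long tensor product of
fundamental modules, and collect a small loss from each factor. Section
\ref{sec:norm:fund} finds this loss. Section \ref{sec:norm:small} gives a
variant for crossings of either sign.

Unless stated otherwise, $q=e^h$ with $h>0$ small. Fix $A>1$. The letters $c,C$
denote positive constants depending only on $\g$ and $A$, and later on the
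diagram.

\subsection{The operators $S$}

Put $S=S_{\lambda,\mu}=q^{-(\lambda,\mu)}R_{\lambda,\mu}$. It sends
$v_\lambda\otimes v_\mu$ to $v_\mu\otimes v_\lambda$, and
$S_{\lambda,\mu}^*=S_{\mu,\lambda}$.

By \eqref{eqn:theta}, $S$ takes the subspace with depths $(a,b)$ to the sum of
the subspaces with depths $(a',b')=(b-n,a+n)$, $n\in Q_+$. In particular the
depth in $V_\lambda$ never decreases. We call these components of $S$ its
\emph{blocks}. A block has \emph{transfer} $n$ and \emph{size} $m=|a|+|b|$. The
same terms apply to $S^{-1}$.

\begin{lem}\label{lem:sing}
On the isotypic component of highest weight $\lambda+\mu-\nu$ we have
$(S^*S)^{1/2}=q^{-\sigma}$, where
\[
  \tfrac12(\nu,\lambda+\mu)\le\sigma\le(\nu,\lambda+\mu+\rho).
\]
This holds for all real $q>0$, $q\neq1$. In particular $\|S\|\le1$ for $q>1$.
\end{lem}

\begin{proof}
Let $\kappa=\lambda+\mu-\nu$. By \ref{sec:pre:u}.(1)(2),
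\[
  \sigma=(\nu,\lambda+\mu+\rho)-\tfrac12(\nu,\nu)
  =\tfrac12(\nu,\lambda+\mu+\kappa+2\rho),
\]
and $\kappa$ is dominant.
\end{proof}

If $\mu=\mu^1+\dots+\mu^p$ is a sum of dominant weights, the \emph{Cartan
embedding} $V_\mu\to V_{\mu^1}\otimes\cdots\otimes V_{\mu^p}$ is the module map
sending $v_\mu$ to the product of the highest weight vectors. It is an isometry.
Since the braiding is natural, $S_{\lambda,\mu}$ is the restriction of the
composite of the operators $S_{\lambda,\mu^j}$, which moves $V_\lambda$ across
the factors one at a time.

\subsection{Fundamental modules}\label{sec:norm:fund}

Let $W=V_{\omega_i}$, and let $P$ be the orthogonal projection on its highest
weight line. With respect to $P$ and $1-P$, the operator $S_{\lambda,\omega_i}$
on total depth $\nu$ has the form
\begin{equation}\label{eqn:tri}
  S_{\lambda,\omega_i}=\begin{pmatrix}k&\beta\\0&D\end{pmatrix},
  \qquad k=q^{-(\omega_i,\nu)} .
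\end{equation}

\begin{lem}\label{lem:one}
Suppose that $h\lambda_j\le A$ for all $j$. Let $S=S_{\lambda,\omega_i}$, and let
$\iota:V_{\lambda+\omega_i}\to W\otimes V_\lambda$ be the Cartan embedding. On
vectors of total depth $\nu$, each of the following operators has norm at most
$1-ch\nu_i$:
\begin{enumerate}
\item $S(1\otimes P)$;
\item $(P\otimes1)\iota$;
\item $(P\otimes1)S$, provided also that $h\lambda_j\ge1/A$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
All depths that occur satisfy $h|\nu|\le C$. So (1) follows from
$k\le q^{-\nu_i}$.

For (2), let $\iota'$ be the Cartan embedding into $V_\lambda\otimes W$. Then
$S\iota'=\iota$ and $S^*\iota=\iota'$. For a unit vector $u$ of depth $\nu$,
\[
  \|(1\otimes P)\iota'u\|=\|(S(1\otimes P))^*\iota u\|\le k .
\]
Hence $u_1=(1\otimes(1-P))\iota'u$ satisfies $\|u_1\|^2\ge1-k^2\ge ch\nu_i$.
By \eqref{eqn:tri} we have $((1-P)\otimes1)\iota u=Du_1$, and $D^{-1}$ is a
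corner of $S^{-1}$. The highest weights in $V_\lambda\otimes W$ differ from
$\lambda$ by weights of $W$, so $\|S^{-1}\|\le C$ by Lemma \ref{lem:sing}. Thus
$\|Du_1\|^2\ge ch\nu_i$, which gives (2).

For (3), Lemma \ref{lem:sing} shows that $SS^*$ is $1$ on the image of $\iota$
and at most $e^{-1/A}$ on its orthogonal complement. Let $u$ be a unit vector of
depth $\nu$ in the image of $P\otimes1$. By (2), $\|\iota^*u\|\le1-ch\nu_i$.
Therefore
\[
  \|S^*u\|^2\le1-(1-e^{-1/A})(1-\|\iota^*u\|^2)\le1-ch\nu_i . \qedhere
\]
\end{proof}

Now consider a tensor product containing $p$ distinguished copies of $W$, with
projections $P_1,\dots,P_p$. A copy is called \emph{excited} on the kernel of its
projection. Let $\Pi_k$ be the projection on the subspace where at most $k$
copies are excited.

\begin{lem}\label{lem:damp}
Let $X=X_p\cdots X_1$ be a product of contractions.
\begin{enumerate}
\item If $P_j$ commutes with $X_1,\dots,X_{j-1}$ and $\|X_jP_j\|\le1-\eta$ for
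all $j$, then $\|X\Pi_k\|\le2^ke^{-p\eta/2}$.
\item If $P_j$ commutes with $X_{j+1},\dots,X_p$ and $\|P_jX_j\|\le1-\eta$ for
all $j$, then $\|\Pi_kX\|\le2^ke^{-p\eta/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G_j=(1+P_j)/2$ and $G=G_1\cdots G_p$. Then $\|X_jG_j\|\le1-\eta/2$ and
$XG=(X_pG_p)\cdots(X_1G_1)$. Since $\|G^{-1}\Pi_k\|\le2^k$, we get (1). Taking
adjoints gives (2).
\end{proof}

\subsection{Unbalanced blocks}\label{sec:norm:block}

\begin{prop}\label{prop:block}
There are $\varepsilon,\gamma\in(0,1)$, depending only on $\g$ and $A$, with the
following property. Suppose that all $h\lambda_j$ and $h\mu_j$ lie in $[1/A,A]$.
If a block of $S_{\lambda,\mu}$ has size $m$, and one of its depths $a,b,a',b'$
has height at most $\varepsilon m$, then its norm is at most $2e^{-\gamma m}$.
\end{prop}

\begin{proof}
Taking adjoints exchanges $(a,b)$ with $(a',b')$, so it is enough to treat $b$
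and $a'$.

\emph{Case 1: $|b|\le\varepsilon m$.} With $\varepsilon\le1/2$, choose $i$ such
that $a_i\ge m/2r$. Put $W=V_{\omega_i}$ and $p=\mu_i\ge1/Ah$, and embed $V_\mu$
in $W^{\otimes p}\otimes V_{\mu-p\omega_i}$. In the source at most
$\varepsilon m$ copies of $W$ are excited. While $V_\lambda$ crosses these
copies, the $i$-th coordinate of its depth stays at least $m/2r$. Lemmas
\ref{lem:one}(1) and \ref{lem:damp}(1) apply with $\eta=chm$, and the last
crossing is a contraction. The norm is thus at most $2^{\varepsilon m}e^{-cm}$,
which suffices for small $\varepsilon$.

\emph{Case 2: $|a'|\le\varepsilon m$.} Choose $i$ such that $a_i+b_i\ge m/r$. Put
$W=V_{\omega_i}$ and $p=\lfloor\mu_i/2\rfloor\ge c/h$, and embed
\[
  V_\mu\subset W^{\otimes p}\otimes W^{\otimes p}\otimes V_{\mu-2p\omega_i}.
\]
We speak of the first and second groups of copies of $W$. In the target at most
$\varepsilon m$ copies are excited.

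Let $0<\delta\le1/r$. Consider a part of the block in which the $i$-th coordinate
of the depth in $V_\lambda$ is at least $\delta m/2$ after the first group has
been crossed. This bound persists across the second group. By Lemmas
\ref{lem:one}(3) and \ref{lem:damp}(2), that part has norm at most
\begin{equation}\label{eqn:second}
  2^{\varepsilon m}e^{-c\delta m}.
\end{equation}
If $a_i\ge m/2r$, this covers the whole block.

Assume then that $b_i\ge m/2r$, and split the source according to the number of
excited copies in the first group. Each excited copy contributes at least $1$ to
the $i$-th coordinate of the depth. In the target this group has depth of height
at most $\varepsilon m$. So if more than $\delta m$ of its copies are excited in
the source, it transfers at least $(\delta-\varepsilon)m$ to the $i$-th
coordinate in $V_\lambda$. For $\varepsilon\le\delta/2$ the bound
\eqref{eqn:second} applies to this part.

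It remains to bound the part of the Cartan embedding in which at most $\delta m$
copies of the first group are excited. This group is produced by the successive
embeddings
\[
  V_{\mu-(j-1)\omega_i}\to W\otimes V_{\mu-j\omega_i},\qquad j=1,\dots,p .
\]
The excited copies carry away a depth of height at most $C\delta m$. For small
$\delta$ we may therefore precede each embedding by the projection on depths
with $i$-th coordinate at least $m/4r$, without changing the part in question.
Lemmas \ref{lem:one}(2) and \ref{lem:damp}(2) now bound its norm by
$2^{\delta m}e^{-cm}$, with $c$ independent of $\delta$.

Choose $\delta$ so that this last bound decays exponentially, and then
$\varepsilon$ so that \eqref{eqn:second} does.
\end{proof}

\subsection{Small weights}\label{sec:norm:small}

\begin{prop}\label{prop:small}
For every $z\ge1$ there is $\xi_0>0$ with the following property. If $h$ and all
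$h\lambda_j,h\mu_j$ are at most $\xi_0$, then a block of $S_{\lambda,\mu}^{\pm1}$
with size $m$ and transfer $n$ has norm at most $3^mz^{-|n|}$.
\end{prop}

\begin{proof}
We assume $\xi_0\le1$, so the constants $C$ below depend only on $\g$. For
$X=S^{\pm1}$, let $X_z$ be obtained by multiplying each block by $z^{|n|}$. We
show that $\|X_z\|\le3^m$ on total depths of height $m$.

Embed $V_\mu$ in a product of $p=\sum\mu_j\le r\xi_0/h$ fundamental modules.
Transfers add, so $X_z$ is the restriction of a product of $p$ operators $Y_z$,
where $Y=S_{\lambda,\omega_i}^{\pm1}$.

The operator $Y$ is triangular with respect to the finitely many depths in
$V_{\omega_i}$. Its diagonal terms are the flip times scalars within $C\xi_0$ of
$1$, and $\|Y\|\le1+C\xi_0$ by Lemma \ref{lem:sing}. Its off-diagonal terms
therefore have norm at most $C\sqrt{\xi_0}$.

For the first row there is a better bound. Since \eqref{eqn:tri} is a
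contraction, $\|\beta\|^2\le1-k^2\le Chm$. The corresponding corner
$-k^{-1}\beta D^{-1}$ of the inverse satisfies a bound of the same form. Thus,
for $\xi_0$ small in terms of $z$, the norms of the corners of $Y_z(1+P)/2$ are
bounded by the entries of
\[
  \begin{pmatrix}1+Chm&C_z\sqrt{hm}\\0&3/4\end{pmatrix}.
\]
By the Cauchy--Schwarz inequality this matrix has norm at most $1+C_z'hm$. Here
$C_z,C_z'$ depend only on $\g$ and $z$.

At most $m$ factors are excited in the source. The argument of Lemma
\ref{lem:damp} gives
\[
  \|X_z\|\le2^m(1+C_z'hm)^p\le2^me^{C_z'r\xi_0m},
\]
which is at most $3^m$ for small $\xi_0$.
\end{proof}

\section{Asymptotics of link invariants}\label{sec:link}

Melvin and Morton \cite{MM95} conjectured the relation between coloured Jones
polynomials and the Alexander polynomial. Rozansky \cite{Ro96} derived it from
the path integral, and Bar-Natan and Garoufalidis \cite{BG96} proved its formal
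version. Rozansky then obtained the higher terms by expanding the $sl_2$
$R$-matrix around the Burau matrix, for knots in \cite{Ro98a} and for links in
\cite{Ro98b}.

On the analytic side, Murakami treated torus knots \cite{Mu04} and the
figure-eight knot \cite{Mu07}. Garoufalidis and L\^e \cite{GL11} proved for every
knot that the $n$-th coloured Jones polynomial at $e^{u/n}$ tends to
$1/\Delta(e^u)$ for all sufficiently small complex $u$, with an expansion to all
orders.

We first use Section \ref{sec:norm} to dominate the state sum, and then expand it
term by term. The evaluation of the leading term in Section \ref{sec:link:one}
is Rozansky's argument, carried out for each positive root. Summing a state sum
to a determinant in this way also appears in \cite{LW01} and \cite{HL07}.

\subsection{The terms $Z_f$}

A \emph{labelling} $f$ assigns an element $f_e\in Q_+$ to each edge, with
$f_e=0$ on the two end edges. Put $M=M(f)=\max_e|f_e|$. Let $Z_f$ be the
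contraction of the blocks of $S^{\pm1}$ selected by $f$, multiplied by
$\prod_eq^{-\rot(e)(2\rho,f_e)}$. It does not depend on bases of the weight
spaces, and $Z_0=1$. Section \ref{sec:pre:sum} gives
\begin{equation}\label{eqn:JZ}
  J_L(\lambda;q)=q^{2\sum_{j<k}\lk(L_j,L_k)(\lambda^j,\lambda^k)}\;
  q^{\sum_j(\rot_j-w_j)(2\rho,\lambda^j)}\sum_fZ_f .
\end{equation}

\begin{prop}\label{prop:decay}
Assume one of the following.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item All crossings are positive, and all $h\lambda^j_i$ lie in $[1/A,A]$.
\item $L$ is a knot, and all $h\lambda_i$ lie in $[1/A,\xi_0]$, where $\xi_0>0$
is a sufficiently small constant depending only on $\g$ and $N$.
\end{enumerate}
Then $|Z_f|\le Ce^{-cM}$ for all labellings $f$ and all small $h$.
\end{prop}

\begin{proof}
Expand $Z_f$ in orthonormal bases. The number of terms is bounded by a polynomial
in $M$, and the rotation factor is at most $e^{ChM}$. So it suffices to bound the
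product of the norms of the $N$ blocks by $Ce^{-cM}$.

(i) Call a crossing unbalanced if its block satisfies the hypothesis of
Proposition \ref{prop:block}. Since the diagram is connected, there is a path of
at most $N$ crossings from one that meets an edge of height $M$ to one that meets
an end edge. The first crossing has size at least $M$, and the last is
unbalanced. A balanced crossing of size $m$ is followed by a crossing of size at
least $\varepsilon m$. Hence some unbalanced crossing has size at least
$\varepsilon^NM$. Its block has norm at most $2e^{-\gamma\varepsilon^NM}$, and
all other blocks have norm at most $1$.

(ii) Along the knot the label starts at $0$, and changes by plus or minus the
transfer at each passage through a crossing. The heights of the transfers
therefore add up to at least $M/2$. All sizes are at most $2M$, so Proposition
\ref{prop:small} bounds the product by $9^{NM}z^{-M/2}$. Take $z=e^2\,81^N$.
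\end{proof}

For the rest of the section we assume (i) or (ii), with $1/A<\xi_0$ in case (ii).

\subsection{Dependence on $q$}

Put $y_{j,i}=q^{(\alpha_i,\lambda^j)}$. Our assumption confines $y$ to a fixed
box $Y$, a product of compact intervals in $(1,\infty)$.

Compute $Z_f$ with Verma modules in place of the $V_{\lambda^j}$. The result is a
Laurent polynomial $F_f(y,q)$ in $y$, of degree at most $CM$, with coefficients
in $\Q(q)$. It equals $Z_f$ whenever all $\lambda^j_i\ge M$.

\begin{lem}\label{lem:disc}
Let $M\ge1$ and $y\in Y$. Then $F_f(y,e^h)$ is holomorphic and bounded by
$Ce^{-cM}$ on the complex disc $|h|\le c/M^6$.
\end{lem}

\begin{proof}
We first bound the degree in $q$. For a fixed $\lambda$, the term $Z_f$ lies in
$\Z[q^{\pm1}]$ by \ref{sec:pre:u}.(3). Letting $q$ tend to $0$ and to $\infty$ in
Lemma \ref{lem:sing}, we see that its degree is at most $CM(1+\max\lambda^j_i)$.
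Recover $F_f$ by Lagrange interpolation, with each $\lambda^j_i$ running through
$O(M)$ consecutive integers starting at $M$. This shows that $Q(q)F_f$ is a
Laurent polynomial of degree $O(M^2)$ in $q$, where $Q$ is a product of $O(M)$
factors $q^k-1$ with $1\le k\le CM$.

Next let $0<h\le c/M^2$, and let $H$ be the maximum of $|F_f(\cdot,e^h)|$ on $Y$.
Every point of $Y$ is within $Ch$ of a point of $Y$ given by integral weights. At
such a point $F_f=Z_f$, and Proposition \ref{prop:decay} applies. By Lemma
\ref{lem:bw}, the partial derivatives in $y$ are at most $CM^2H$. Hence
$H\le Ce^{-cM}+CM^2hH$. Shrinking the constant in the bound on $h$, we get
$H\le Ce^{-cM}$.

In particular $F_f(y,q)$ has no pole at $q=1$. Let $Q_1$ be obtained from $Q$ by
dividing each factor $q^k-1$ by $k(q-1)$. Then $Q_1F_f$ is still a Laurent
polynomial of degree $O(M^2)$ in $q$, and $1/2\le|Q_1|\le2$ for $|q-1|\le c/M^2$.
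Apply Lemma \ref{lem:bw} to $Q_1F_f$ on $I=[1,1+c/M^2]$, with $\delta=c/M^6$.
\end{proof}

Write $F_f(y,e^h)=\sum_kF_{f,k}(y)h^k$.

\begin{prop}\label{prop:expand}
Each series $F_k=\sum_fF_{f,k}$ converges to an analytic function near $Y$. For
every $K$ we have, uniformly in $\lambda$,
\[
  \sum_fZ_f=\sum_{k<K}F_k(y)h^k+O(h^K).
\]
\end{prop}

\begin{proof}
Let $M\ge1$. Cauchy's estimate gives $|F_{f,k}|\le C(CM^6)^ke^{-cM}$ on $Y$. Now
$F_{f,k}$ has degree at most $CM$ in $y$. By Lemma \ref{lem:bw}, applied in each
variable, the same bound holds with a smaller $c$ on a fixed complex
neighbourhood of $Y$. The number of labellings with a given $M$ is bounded by a
polynomial in $M$, so the first assertion follows.

For the second it is enough to sum the inequality
\[
  \Big|Z_f-\sum_{k<K}F_{f,k}(y)h^k\Big|\le C_K(M^6h)^Ke^{-cM}.
\]
If $h$ is at most half the radius in Lemma \ref{lem:disc}, then $Z_f=F_f$, and
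this is the usual bound for the Taylor remainder. Otherwise $M^6h\ge c$. Each
term on the left then satisfies the bound separately, the first by Proposition
\ref{prop:decay}.
\end{proof}

\subsection{The value at $q=1$}\label{sec:link:one}

Attach a variable $x_j$ to the component $L_j$ and a variable $t_e$ to each edge.
At a positive crossing the upper strand runs from bottom left to top right. Let
$x$ and $x'$ be the variables of the upper and lower strands. Let $t_1,t_2$ be
the variables of the bottom edges and $t_1',t_2'$ those of the top edges, from
left to right. Consider the substitution
\begin{equation}\label{eqn:fox}
  t_1\mapsto t_2',\qquad t_2\mapsto x\,t_1'+(1-x')\,t_2' ,
\end{equation}
and use its inverse at a negative crossing. Let $B(x_1,\dots,x_l)$ be the matrix
of all these substitutions, with rows and columns restricted to the internal
edges. Define
\[
  \nabla_L(x_1,\dots,x_l)=\prod_jx_j^{(\rot_j-w_j)/2}\cdot\det(1-B).
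\]

The substitutions \eqref{eqn:fox} are the Fox derivatives of the Wirtinger
relations, written with one generator for each edge. So $1-B$ is an Alexander
matrix of $L$ with one row and one column of $L_1$ removed. The choice of row is
immaterial, since $x't_1+t_2\mapsto xt_1'+t_2'$ yields a relation among all rows
with monomial coefficients. By \cite{To53}, up to a sign and a monomial,
\begin{equation}\label{eqn:alex}
  \nabla_L\doteq\Delta_L(x_1)\quad(l=1),\qquad
  \nabla_L\doteq(1-x_1)\,\Delta_L(x_1,\dots,x_l)\quad(l\ge2).
\end{equation}

For a positive root $\alpha$, put
$x_\alpha=(q^{-2(\alpha,\lambda^1)},\dots,q^{-2(\alpha,\lambda^l)})$. Its entries
are monomials in $y$.

\begin{prop}\label{prop:lead}
On $Y$ the determinants $\det(1-B(x_\alpha))$ do not vanish, and
\[
  F_0(y)=\prod_{\alpha>0}\det\big(1-B(x_\alpha)\big)^{-1}.
\]
\end{prop}

\begin{proof}
We keep $y$ fixed and work over $\C[[s]]$, where $s^2=h$. Put
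\[
  a_\alpha=(q_\alpha-q_\alpha^{-1})^{1/2}E_\alpha,\qquad
  a_\alpha^\dagger=(q_\alpha-q_\alpha^{-1})^{1/2}F_\alpha .
\]
Up to units these are $e_\alpha/s$ and $f_\alpha/s$.

A product of generators containing at least $k$ factors $e_\alpha,f_\alpha$ is a
combination of terms $h^j\cdot(\text{ordered monomial with $p$ such factors})$
with $2j+p\ge k$. This follows by induction on $k$. Indeed, by
\ref{sec:pre:u}.(4), exchanging two factors changes the product by $h$ times a
combination of products with at least $k-2$ such factors. Consequently the
ordered monomials in $a_\alpha^\dagger,K_i^{\pm1},a_\alpha$ span a
$\C[[s]]$-algebra.

We have $[a_\alpha,a_\alpha^\dagger]=K_\alpha-K_\alpha^{-1}$. Any other
commutator of two of the $e_\alpha,f_\alpha$ has nonzero weight. It is therefore
$h$ times a combination of monomials with $p\ge1$, and the corresponding
commutator of the $a_\alpha,a_\alpha^\dagger$ vanishes modulo $s$. So modulo $s$
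a Verma module is a polynomial ring in variables $t^\alpha$, $\alpha>0$. The
operator $K_\alpha$ acts on it by a scalar $\chi$, the operator
$a_\alpha^\dagger$ by $t^\alpha$, and $a_\alpha$ by
$(\chi-\chi^{-1})\,\partial/\partial t^\alpha$.

By \eqref{eqn:theta}, $\Theta$ reduces to
$\prod_\alpha\exp(a_\alpha^\dagger\otimes a_\alpha)$. Hence $S$ reduces to the
algebra homomorphism given, for each $\alpha$ separately, by
\[
  t_1\mapsto\chi'^{-1}t_2',\qquad
  t_2\mapsto\chi^{-1}t_1'+(1-\chi'^{-2})\,t_2' .
\]
Here $\chi$ and $\chi'$ belong to the upper and lower strands.

Assign nonzero numbers to the regions of the diagram, so that crossing a strand
from its left to its right multiplies the number by the scalar $\chi$ of that
strand. Divide each $t_e$ by the number on the right of $e$. The substitution
becomes \eqref{eqn:fox}, with $x=\chi^{-2}$ and $x'=\chi'^{-2}$. The rotation
factors reduce to $1$. Contracting in the monomial bases, we obtain from Lemma
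\ref{lem:mac}
\[
  \sum_fF_{f,0}(y)\,T^{\sum_e|f_e|}
  =\prod_{\alpha>0}\det\big(1-T^{|\alpha|}B(x_\alpha)\big)^{-1}.
\]
By Lemma \ref{lem:disc}, the left side converges on a disc of radius greater than
$1$. Multiply by the determinants and set $T=1$.
\end{proof}

\subsection{Expansion theorem}

Let $\mathcal C$ be the open dominant chamber. A link is \emph{positive} if it
has a diagram all of whose crossings are positive. Every diagram of a non-split
link is connected. The preceding propositions now give the main result.

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra, $L$ an oriented link with $l$ components and
$\Omega$ a compact subset of $\mathcal C^l$. Assume one of the following.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $L$ is positive and non-split.
\item $L$ is any knot, and $\Omega$ lies in a sufficiently small neighbourhood of
$0$, depending only on $\g$ and the crossing number of $L$.
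\end{enumerate}
Then there are real analytic functions $J_0,J_1,\dots$ near $\Omega$ such that,
for $q=e^h$, $h\to0^+$ and every $K$,
\[
  q^{-2\sum_{j<k}\lk(L_j,L_k)(\lambda^j,\lambda^k)}\,J_L(\lambda;q)
  =\sum_{k<K}J_k(h\lambda)\,h^k+O(h^K),
\]
uniformly over the colourings $\lambda$ with $h\lambda\in\Omega$. The leading
term is
\[
  J_0(\xi^1,\dots,\xi^l)=\prod_{\alpha>0}
  \frac1{\nabla_L\big(e^{-2(\alpha,\xi^1)},\dots,e^{-2(\alpha,\xi^l)}\big)},
\]
where $\nabla_L$ satisfies \eqref{eqn:alex}. For a knot, $\nabla_L$ is the
Alexander polynomial normalized by $\Delta_L(x)=\Delta_L(x^{-1})$ and
$\Delta_L(1)=1$.
\end{thm}

\begin{proof}
Choose $A$ so that $\Omega$ lies in the range of Proposition \ref{prop:decay}.
Since $2\rho=\sum_{\alpha>0}\alpha$, the second factor in \eqref{eqn:JZ} equals
\[
  \prod_{\alpha>0}\prod_j\big(q^{-2(\alpha,\lambda^j)}\big)^{-(\rot_j-w_j)/2}.
\]
The expansion and the formula for $J_0$ follow from Propositions
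\ref{prop:expand} and \ref{prop:lead}.

To fix the normalization for a knot, take $\g=sl_2$ in case (ii). The theorem of
\cite{GL11} quoted above shows that $\nabla_L=\Delta_L$ on an interval, and hence
identically. The function $\nabla_L$ does not depend on $\g$.
\end{proof}

\begin{exam}
Draw the positive trefoil as a two-strand braid with its right strand closed up.
Then $\rot_1=-1$, $w_1=3$ and $\det(1-B)=x-x^2+x^3$. So $\nabla_L=x^{-1}-1+x$.
\end{exam}

\begin{exam}
For the positive Hopf link, drawn in the same way, $\det(1-B)=x_2(1-x_1)$ and
$\nabla_L=x_2^{1/2}(1-x_1)$. Here $J_L$ is the character of $V_{\lambda^2}$
evaluated at $q^{2(\lambda^1+\rho)}$. The theorem recovers the dominant term of
Weyl's character formula.
\end{exam}

\begin{rem}
Positivity cannot be dropped from (i), nor smallness from (ii), since the
Alexander polynomial of the figure-eight knot vanishes in $(0,1)$. Two questions
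are left open. We do not treat non-real $h$, so for $sl_2$ case (ii) is weaker
than \cite{GL11}. Also, the $J_k$ with $k\ge1$ are shown here to be analytic, but
we do not prove that they are rational in the $e^{(\alpha_i,\xi^j)}$.
\end{rem}

\begin{thebibliography}{Ro98b}

\bibitem[BG96]{BG96} D. Bar-Natan and S. Garoufalidis,
On the Melvin--Morton--Rozansky conjecture, Invent. Math. 125 (1996), 103--133.

\bibitem[DP93]{DP93} C. De Concini and C. Procesi, Quantum groups,
Lecture Notes in Math. 1565, Springer, 1993, 31--140.

\bibitem[GL11]{GL11} S. Garoufalidis and T. T. Q. L\^e,
Asymptotics of the colored Jones function of a knot,
Geom. Topol. 15 (2011), 2135--2180.

\bibitem[HL07]{HL07} V. Huynh and T. T. Q. L\^e,
On the colored Jones polynomial and the Kashaev invariant,
J. Math. Sci. 146 (2007), 5490--5504.

\bibitem[Ja96]{Ja96} J. C. Jantzen, Lectures on Quantum Groups,
Amer. Math. Soc., 1996.

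\bibitem[LW01]{LW01} X.-S. Lin and Z. Wang,
Random walk on knot diagrams, colored Jones polynomial and Ihara--Selberg zeta
function, AMS/IP Stud. Adv. Math. 24 (2001), 107--121.

\bibitem[Lu93]{Lu93} G. Lusztig, Introduction to Quantum Groups,
Birkh\"auser, 1993.

\bibitem[MM95]{MM95} P. Melvin and H. Morton, The coloured Jones function,
Comm. Math. Phys. 169 (1995), 501--520.

\bibitem[Mu04]{Mu04} H. Murakami,
Asymptotic behaviors of the colored Jones polynomials of a torus knot,
Internat. J. Math. 15 (2004), 547--555.

\bibitem[Mu07]{Mu07} H. Murakami,
The colored Jones polynomials and the Alexander polynomial of the figure-eight
knot, JP J. Geom. Topol. 7 (2007), 249--269.

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset,
Compact Quantum Groups and Their Representation Categories,
Soc. Math. France, 2013.

\bibitem[Oh02]{Oh02} T. Ohtsuki, Quantum Invariants, World Scientific, 2002.

\bibitem[Ra95]{Ra95} T. Ransford, Potential Theory in the Complex Plane,
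Cambridge Univ. Press, 1995.

\bibitem[RT90]{RT90} N. Yu. Reshetikhin and V. G. Turaev,
Ribbon graphs and their invariants derived from quantum groups,
Comm. Math. Phys. 127 (1990), 1--26.

\bibitem[Ro96]{Ro96} L. Rozansky,
A contribution of the trivial connection to the Jones polynomial and Witten's
invariant of 3d manifolds I, Comm. Math. Phys. 175 (1996), 275--296.

\bibitem[Ro98a]{Ro98a} L. Rozansky,
The universal $R$-matrix, Burau representation, and the Melvin--Morton expansion
of the colored Jones polynomial, Adv. Math. 134 (1998), 1--31.

\bibitem[Ro98b]{Ro98b} L. Rozansky,
A contribution of a $U(1)$-reducible connection to quantum invariants of links I:
$R$-matrix and Burau representation, arXiv preprint, 1998.

\bibitem[To53]{To53} G. Torres, On the Alexander polynomial,
Ann. of Math. 57 (1953), 57--89.

\bibitem[Zh07]{Zh07} H. Zheng,
A geometric categorification of tensor products of $U_q(sl_2)$-modules,
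arXiv preprint, 2007.

\end{thebibliography}
\end{document}
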